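# A short proof of the Haagerup–Schou classification of commuting squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haagerup and Schou classified two simple types of commuting squares and obtained irreducible hyperfinite subfactors of small index above 4. We give a short, self-contained proof of the whole classification. The obstruction for 3-stars follows from the Cauchy–Schwarz inequality. The case of 4-stars reduces to a determinant bound and two evaluations of one real function. We also prove the case of kites, which was stated without proof.

## 1. The theorem

A *commuting square* consists of finite-dimensional C\*-algebras $A\subset B\subset D$, $A\subset C\subset D$ and a faithful trace on $D$ whose conditional expectations satisfy $E_BE_C=E_A$.

Let $\Gamma$ be a finite connected bipartite graph, with bipartite adjacency matrix $G$, adjacency matrix $\Delta$, norm $\lambda$ and Perron–Frobenius vector $\mu$. We ask when $\Gamma$ *admits* a commuting square with inclusion matrices

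$$
(\mathrm I_n)\quad\begin{matrix}C&\subset_{nG^t}&D\\ \cup_G&&\cup_{G^t}\\ A&\subset_{nG}&B\end{matrix}
\qquad\text{or}\qquad
(\mathrm{II})\quad\begin{matrix}C&\subset_{G^tG-1}&D\\ \cup_G&&\cup_{G}\\ A&\subset_{GG^t-1}&B.\end{matrix}
$$

A *kite* is a 4-cycle with one pendant path attached. The *$m$-star* $S(k_1,\dots,k_m)$ has rays of lengths $1\le k_1\le\dots\le k_m$ at a centre $o$. Its *offsets* are $d_i=k_i-k_1$ for $i\ge2$. Normalize $\mu_o=1$, and let $\alpha_i$ and $\delta_i$ be the values of $\mu$ at the first vertex and at the tip of ray $i$. Consider two conditions.

- **(P)** Each $\delta_i$ is at most the sum of the others.
- **(P′)** (For $m=4$.) The sum of the largest and smallest $\delta_i$ is at least the sum of the other two.

**Theorem** (Haagerup–Schou [S, Chapters 1–2]).

1. *A 3-star admits* (II) *if and only if* (P) *holds.*
2. *A 4-star admits $(\mathrm I_n)$ for some $n$ if and only if it admits $(\mathrm I_2)$, if and only if* (P) *holds. It admits $(\mathrm I_1)$ if and only if* (P) *and* (P′) *hold.*
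3. *The stars in 1 and 2 are those in the table below, where $k_1$, $d$ and $\ast$ are arbitrary.*
4. *If $4<\lambda^2<5$ and $\Gamma$ admits some $(\mathrm I_n)$, then $\Gamma$ is a 4-star or a kite. Every kite admits $(\mathrm I_2)$, and none admits $(\mathrm I_1)$.*

| Type | Offsets | Additional star |
|---|---|---|
| (II) | $(0,\ast)$, $(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$ | $S(1,2,5)$ |
| $(\mathrm I_2)$ | $(0,\ast,\ast)$, $(1,1,\ast)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$, $(2,2,2)$ | none |
| $(\mathrm I_1)$ | $(0,d,d)$, $(1,1,1)$, $(1,1,2)$, $(1,1,3)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$, $(2,2,2)$ | $S(1,2,2,5)$ |

**Corollary.** *For every kite and every star in the table, the hyperfinite $\mathrm{II}_1$ factor has an irreducible subfactor of index $\lambda^2$. The least value $\lambda^2>4$ arising from type $(\mathrm I_n)$ is $(5+\sqrt{13})/2$.*

### Previous work and what is new

We take this classification as the main theorem of the thesis [S]. Its separate results on $E_{10}$, type $A$ diagrams and infinite graphs are not treated here.

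The only earlier proof I know of is the one in [S]. Later papers treat special families. Izumi, Jones, Morrison and Snyder analyse a quadruple point with two adjacent leaves [IJMS, §3]. Bisch and Cáceres construct one-parameter families of squares on $S(i,i,j,j)$ [BC].

We use bi-unitary connections, due to Ocneanu [O] and to Haagerup–Schou. From [S] we also keep the reduction to the centre of the star, the matrix $M$ and the explicit vectors in §3, the determinant bound, block completion and quaternions in §4, and the weight-ratio argument in §6. All of these are proved below. The simplifications are as follows.

- **3-stars.** Necessity in [S] uses a quadratic map $\mathbb C^2\to\mathbb R^3$, analytic continuation from $\lambda\le2$, convexity, and expanded determinants. We use Cauchy–Schwarz and the spectrum of one $3\times3$ Laplacian.
- **4-stars.** The thesis has a calculus lemma on signed sums of square roots, an obstruction to symmetric solutions, a self-adjoint construction, a normal form and a long quaternionic calculation. The two formulas (9) and (10) replace all five.
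- **Rays.** One $2\times2$ matrix for each type replaces the block diagrams and parity cases.
- **The table.** It is derived by hand, with no numerically computed graph norms.
- **Kites.** The assertion in [S] rests on omitted computations. We prove it.

The table also includes the norm-2 star $S(1,2,5)$, which the list in [S] omits.

Beyond linear algebra and Perron–Frobenius theory, the proof of the theorem uses only the classical list of graphs of norm at most 2 [GHJ, §1.4]. The corollary uses Wenzl's theorem, as in [S].

## 2. Connections and weights

Say that a square matrix *has modulus* $c\ge0$ if it is $c$ times a unitary. Assume that $\Gamma$ has no multiple edges, and that it is a 3-star in type (II).

Put $F=n\Delta$ in type $(\mathrm I_n)$ and $F=\Delta^2-1$ in type (II). Let $H_{xy}=\mathbb C^{F_{xy}}$. Consider the ordered pairs $(x,y)$ of vertices at even distance in type $(\mathrm I_n)$, and at odd distance in type (II). A *connection* assigns to each such pair a block matrix

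$$T^{xy}=(T^{xy}_{y'x'}):\ \bigoplus_{x'\sim x}H_{x'y}\longrightarrow\bigoplus_{y'\sim y}H_{xy'}$$

such that

$$\text{(U)}\quad T^{xy}\text{ has modulus }\sqrt{\mu_x\mu_y},\qquad\qquad \text{(R)}\quad T^{x'y'}_{yx}=(T^{xy}_{y'x'})^*.$$

**Lemma 1.** *$\Gamma$ admits a square of a given type if and only if it has a connection of that type.*

*Proof.* Cutting by a projection of $A$ that is minimal in each summand, we may assume that $A$ is abelian. Let $a,b,c,d$ label the summands of $A,B,C,D$. Let $\tau_a,\dots,\tau_d$ be the traces of their minimal projections. Decompose each irreducible representation of $D$ through $C$ and through $B$. This identifies a square of inclusions with a family of unitaries

$$u^{ad}:\ \bigoplus_{c\sim a}H_{cd}\to\bigoplus_{b\sim d}H_{ab}.$$

The square commutes if and only if $\operatorname{tr}(fe)=\operatorname{tr}(E_A(f)E_A(e))$ for all $f\in B$ and $e\in C$. It suffices to take $f\in\operatorname{Hom}(H_{a'b},H_{ab})$ and the matrix unit $e$ from $a$ to $a'$ in summand $c$, since unmatched indices give zero on both sides. The condition becomes

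$$\sum_{d\sim b}\tau_d\operatorname{Tr}\big(f\,u^{a'd}_{bc}(u^{ad}_{bc})^*\big)=[a=a']\,\frac{\tau_b\tau_c}{\tau_a}\operatorname{Tr}f .$$

Put $T^{ad}=\sqrt{\tau_a\tau_d}\,u^{ad}$ and define $T^{cb}$ by (R). The condition now says $(T^{cb})^*T^{cb}=\tau_b\tau_c$, and $T^{cb}$ is square because $\Delta F=F\Delta$. So commuting squares are connections with $\tau$ in place of $\mu$.

To identify $\tau$, fix $c,d$ with $F_{cd}\neq0$. Sum $\|T^{ad}_{bc}\|_2^2=\|T^{cb}_{da}\|_2^2$ over $a\sim c$ and $b\sim d$ in both orders. This gives

$$\frac1{\tau_c}\sum_{a\sim c}\tau_a=\frac1{\tau_d}\sum_{b\sim d}\tau_b .$$

The Bratteli diagram of $C\subset D$ is connected. (In type (II), $F$ connects each colour class and has a loop or a triangle in each.) So these ratios are constant. Since $\tau_a=\sum_{c\sim a}\tau_c$ and $\tau_b=\sum_{d\sim b}\tau_d$, Perron–Frobenius gives constants $s,s'$ with

$$(\tau_a,\tau_c)=s(\lambda\mu_a,\mu_c),\qquad(\tau_b,\tau_d)=s'(\lambda\mu_b,\mu_d).$$

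Conversely, the trace on $D$ with weights proportional to $\mu$ has this form. Replacing $\tau$ by $\mu$ therefore rescales all $T^{xy}$ by one constant. ∎

**Weights on a ray.** Put $Q(x,y)=\mu_x^2-\lambda\mu_x\mu_y+\mu_y^2$. Suppose $y$ has degree at most 2 and neighbours $x,z$, where a missing vertex has weight 0. Then $\mu_x+\mu_z=\lambda\mu_y$, so

$$Q(x,y)=\mu_y^2-\mu_x\mu_z=Q(y,z).\tag{1}$$

Thus $Q=\delta^2$ along a pendant path whose tip has weight $\delta$. On a star,

$$\lambda=\sum_i\alpha_i,\qquad \delta_i^2=1-\alpha_i(\lambda-\alpha_i).\tag{2}$$

If $\lambda>2$, write $\lambda=\theta+\theta^{-1}$ with $0<\theta<1$. The sequence $r_0=0$, $r_{k+1}=1/(\lambda-r_k)$ increases strictly and stays below $\theta$. Working inwards from the tips gives

$$\alpha_i=r_{k_i},\qquad\delta_i=r_1\cdots r_{k_i}.\tag{3}$$

In particular $\alpha_i<\lambda/2$, and completing the square in (2) gives

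$$\delta_i<\lambda/2-\alpha_i .\tag{4}$$

## 3. Three rays: proof of part 1

Put $\beta_i=\lambda\alpha_i-1$. For $i\ne j$ put $\ell_{ij}=\alpha_i-\alpha_j\beta_i=\ell_{ji}$. We seek nine vectors $e_{ij}\in\mathbb C^2$ with

$$\sum_je_{ij}e_{ij}^*=\sum_je_{ji}e_{ji}^*=\alpha_i1,\qquad\|e_{ij}\|^2=\ell_{ij}\quad(i\ne j).\tag{5}$$

Taking traces in (5) forces

$$\|e_{ii}\|^2=(\lambda-\alpha_i)\beta_i=\alpha_i-\lambda\delta_i^2.\tag{6}$$

**Lemma 2.** *A 3-star admits* (II) *if and only if (5) has a solution.*

*Proof.* Let $a_i,b_i$ be the first two vertices of ray $i$, of weights $\alpha_i,\beta_i$. For a pair at distance three, $T^{xy}$ is a single scalar. Since $H_{oo}=\mathbb C^2$, rule (R) gives

$$T^{oa_i}=\begin{pmatrix}e_{i1}&e_{i2}&e_{i3}\\ s_{i1}&s_{i2}&s_{i3}\end{pmatrix},\qquad (T^{a_io})^*=\begin{pmatrix}e_{1i}&e_{2i}&e_{3i}\\ s'_{i1}&s'_{i2}&s'_{i3}\end{pmatrix}.$$

If $k_i=1$, then $\beta_i=0$, the last row and column $i$ are absent, and we put $e_{ii}=0$. For $j\ne i$, the entry $s_{ij}$ is the conjugate of $T^{a_jb_i}$, so $|s_{ij}|^2=\alpha_j\beta_i$. Now (U) gives (5).

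Conversely, given (5), choose the last rows so that both matrices have modulus $\sqrt{\alpha_i}$ and $s_{ii},s'_{ii}\ge0$. By (5) and (6), we have $|s_{ij}|^2=|s'_{ij}|^2=\alpha_j\beta_i$ for $j\ne i$, and $s_{ii}=s'_{ii}=g$, where $g=\sqrt\lambda\,\delta_i$.

Let $x,y$ be adjacent noncentral vertices of ray $i$, with $w,x,y,z$ consecutive in either direction. Put $h=\sqrt{\mu_w\mu_z}$ and

$$T^{xy}=\begin{pmatrix}g&h\\-h&g\end{pmatrix}:\ H_{wy}\oplus H_{yy}\to H_{xx}\oplus H_{xz}.$$

If $x$ or $y$ is the tip, then $h=0$ and only one entry $g$ is present. Condition (U) holds because

$$\mu_x\mu_y-h^2=\mu_x\mu_y-(\lambda\mu_x-\mu_y)(\lambda\mu_y-\mu_x)=\lambda Q(x,y)=g^2.$$

Rule (R) pairs $h$ with the entry $h$ of $T^{yx}$, and each $g$ with an entry $g$ of $T^{wx}$ or $T^{yz}$. The remaining entries define the scalars at distance three, which have the required moduli. ∎

On a star, $\beta_i\ge0$. So part 1 follows from the next result.

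**Proposition 3.** *Let $\alpha_1,\alpha_2,\alpha_3>0$ be arbitrary, and define $\lambda$ and $\delta_i^2$ by (2). Then (5) is solvable if and only if all $\beta_i\ge0$, all $\delta_i^2\ge0$, and the square roots $\delta_i$ satisfy* (P).

*Proof.* By (6) we may assume $\beta_i\ge0$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Define a real symmetric matrix $M$ by

$$M_{kk}=\ell_{ij},\qquad M_{jk}=\sqrt{\alpha_j\alpha_k}\,\beta_i .$$

Let $f,f'\in\mathbb C^2$ have squared norms $\ell_{ij},\ell_{ik}$. The matrix $\alpha_i1-ff^*-f'f'^*$ has trace $(\lambda-\alpha_i)\beta_i\ge0$. Its determinant is $(\alpha_i-\ell_{ij})(\alpha_i-\ell_{ik})-|\langle f,f'\rangle|^2$. Hence

$$\alpha_i1-ff^*-f'f'^*\text{ has the form }ee^*\iff|\langle f,f'\rangle|=M_{jk}.\tag{7}$$

*Step 1: the condition on the $\delta_i$ says that $M$ is positive semidefinite.* Put $p=\lambda\alpha_1\alpha_2\alpha_3$, and let $J$ be the all-ones matrix. The Laplacian $L=\lambda\operatorname{diag}(\alpha)-\alpha\alpha^t$ kills $(1,1,1)$. Its principal $2\times2$ minors all equal $p$, so its other eigenvalues $\nu_1,\nu_2>0$ have product $3p$. Consider

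$$N=\big(\sqrt{\alpha_r\alpha_s}\,M_{rs}\big)_{r,s}=L+pJ-2p1,\qquad K=\tfrac321-\tfrac12J-L.$$

The eigenvalues of $N$ are $p,\ \nu_1-2p,\ \nu_2-2p$. Those of $K$ are $0,\ \frac32-\nu_1,\ \frac32-\nu_2$. Since $\nu_1\nu_2=3p$, we have $M\ge0$ if and only if $K\ge0$.

Now $K$ is the unique symmetric $3\times3$ matrix with diagonal $(\delta_i^2)$ and zero row sums. So $K\ge0$ exactly when there are three vectors with squared lengths $\delta_i^2$ and sum zero.

*Step 2: (5) implies $M\ge0$.* Write $X_{rs}=e_{rs}e_{rs}^*$. Equation (5) with $i=2$ gives $X_{12}-X_{21}=X_{23}-X_{32}$. Multiply by $X_{23}$, take traces and apply Cauchy–Schwarz:

$$|\langle e_{12},e_{23}\rangle|^2-|\langle e_{21},e_{23}\rangle|^2=\ell_{23}^2-|\langle e_{32},e_{23}\rangle|^2\ge0 .$$

Put $(f_1,f_2,f_3)=(e_{23},e_{13},e_{12})$, so that $\|f_k\|^2=M_{kk}$. By (7), after changing the phases of $f_2$ and $f_3$,

$$\langle f_1,f_2\rangle=M_{12},\qquad\langle f_1,f_3\rangle\ge M_{13},\qquad|\langle f_2,f_3\rangle|=M_{23}.$$

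Thus $x^tMx\ge\|\sum_k x_kf_k\|^2\ge0$ whenever $x_1\le0\le x_2,x_3$. Permuting indices and replacing $x$ by $-x$ covers all mixed signs. If all $x_k$ have the same sign, then $x^tMx\ge0$ because $M$ has nonnegative entries.

*Step 3: existence for $\lambda>2$.* Assume $M\ge0$. Reversing the off-diagonal signs of $N$ gives the quadratic form

$$\sum_{r<s}\alpha_r\alpha_s(x_r+x_s)^2-p(x_1+x_2+x_3)^2 .$$

At $x_r=\lambda/2-\alpha_r$ this equals $p(1-\lambda^2/4)<0$.

Multiply the entries of $M$ above the diagonal by $e^{\mathrm i\phi}$ and those below it by $e^{-\mathrm i\phi}$. The least eigenvalue is nonnegative at $\phi=0$ and negative at $\phi=\pi$. Where it vanishes, the matrix is the Gram matrix of three vectors $f_1,f_2,f_3\in\mathbb C^2$. Put $e_{ij}=e_{ji}=f_k$, and obtain $e_{ii}$ from (7).

*Step 4: existence for $\lambda\le2$.* Write $\lambda=q+\bar q$ with $|q|=1$. Project the standard basis of $\mathbb R^3$ onto the plane orthogonal to $(\sqrt{\alpha_1},\sqrt{\alpha_2},\sqrt{\alpha_3})$, and call the images $\sqrt{\alpha_r}\,g_r$. On this plane,

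$$\sum_r\alpha_rg_r=0,\qquad\sum_r\alpha_rg_rg_r^*=1,\qquad\langle g_r,g_s\rangle=\frac{[r=s]}{\alpha_r}-\frac1\lambda .$$

Put $v_{rs}=qg_r+\bar qg_s$, and set $e_{ij}=\sqrt{\alpha_i\alpha_j}\,v_{ij}$ and $e_{ii}=\sqrt{\lambda\alpha_i\beta_i}\,g_i$. Then $\|e_{ij}\|^2=\ell_{ij}$. Moreover $\sum_s\alpha_sv_{is}v_{is}^*=1+\lambda g_ig_i^*$ and $v_{ii}=\lambda g_i$, which give $\sum_se_{is}e_{is}^*=\alpha_i1$. The other sum in (5) is the complex conjugate of this one. ∎

## 4. Four rays: proof of part 2

In type $(\mathrm I_n)$, the matrix $T^{xy}$ has $n\times n$ blocks, with rows and columns indexed by the common neighbours of $x$ and $y$.

**Lemma 4.** (a) *Suppose the edge $zx$ lies on no 4-cycle. In any connection, $T^{zz}_{xy}$ and $T^{zz}_{yx}$ have modulus $\sqrt{\mu_x\mu_y}$ for $y\ne x$. Also $Q(z,x)\ge0$, and $T^{zz}_{xx}$ has modulus $\sqrt{Q(z,x)}$.*

(b) *A star admits $(\mathrm I_n)$ if and only if there is a unitary $U=(U_{ij})$ with $n\times n$ blocks such that*

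$$U_{ii}\text{ has modulus }\delta_i,\qquad U_{ij}\text{ has modulus }s_{ij}:=\sqrt{\alpha_i\alpha_j}\quad(i\ne j).\tag{8}$$

*Proof.* (a) The only common neighbour of $x$ and $y$ is $z$. So $T^{xy}$ and $T^{yx}$ are single blocks, and (R) gives the first claim. Row $x$ of $T^{zz}$ then gives

$$T^{zz}_{xx}(T^{zz}_{xx})^*=\mu_z^2-\mu_x(\lambda\mu_z-\mu_x)=Q(z,x).$$

(b) Given a connection, take $U=T^{oo}$. Conversely, multiply the rows of $U$ by unitaries so that $U_{ii}=\delta_i1$, and put $T^{oo}=U$. Let $y$ be the $k$-th vertex of ray $i$, with inner neighbour $x$ and outer neighbour $z$. Put

$$T^{yy}=(-1)^{k-1}\begin{pmatrix}\delta_i&\sqrt{\mu_x\mu_z}\\ \sqrt{\mu_x\mu_z}&-\delta_i\end{pmatrix}\otimes1_n,$$

keeping only the upper left block at the tip. This has modulus $\mu_y$ by (1). The diagonal blocks match under (R), and the off-diagonal blocks define the matrices at distance two. ∎

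The star $S(1,1,1,1)$ has $\alpha_i=\delta_i=\frac12$. It satisfies (P) and (P′), and half a $4\times4$ Hadamard matrix solves (8). Every other 4-star has $\lambda>2$ and is covered by the following result.

**Proposition 5.** *Let $\alpha_i,\delta_i$ $(1\le i\le4)$ be any positive numbers satisfying (2) and (4). Solvability of (8) for some $n$, solvability for $n=2$, and* (P) *are equivalent. Solvability for $n=1$ is equivalent to* (P) *together with* (P′).

*Proof.* Renumber so that **$\delta_1$ is the largest and $\delta_2$ the smallest**. The conditions become

$$\text{(P)}\ \ \delta_1-\delta_2\le\delta_3+\delta_4,\qquad\text{(P′)}\ \ \delta_3+\delta_4\le\delta_1+\delta_2 .$$

Write $U=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ according to the splitting $\{1,2\}\cup\{3,4\}$.

*Step 1: (P) is necessary.* Since $a^*a=1-c^*c$ and $dd^*=1-cc^*$, the matrices $a$ and $d$ have the same singular values. A Schur complement gives $|\det a|=|\det(\delta_1\delta_2-\alpha_1\alpha_2w)|$ with $w$ unitary, and likewise for $d$. Therefore

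$$\alpha_3\alpha_4-\delta_3\delta_4\le|\det d|^{1/n}=|\det a|^{1/n}\le\alpha_1\alpha_2+\delta_1\delta_2 .$$

Equality of Hilbert–Schmidt norms gives $\delta_1^2+\delta_2^2+2\alpha_1\alpha_2=\delta_3^2+\delta_4^2+2\alpha_3\alpha_4$. Together these give $(\delta_1-\delta_2)^2\le(\delta_3+\delta_4)^2$.

*Step 2: reduction to one number.* Consider matrices

$$U=\begin{pmatrix}x_1&s_{12}&s_{13}&s_{14}\\ s_{12}&x_2&s_{23}\sigma'&s_{24}\tau'\\ s_{13}&s_{23}\sigma&\ast&\ast\\ s_{14}&s_{24}\tau&\ast&\ast\end{pmatrix}$$

in which $|x_i|=\delta_i$, the number $t=\bar x_1+x_2$ is real and positive, and $\sigma,\tau,\sigma',\tau'$ have modulus one and satisfy

$$t+\alpha_3\sigma+\alpha_4\tau=0=t+\alpha_3\sigma'+\alpha_4\tau' .$$

The first two rows are then orthonormal, and so are the first two columns.

Every positive $t\in[\delta_1-\delta_2,\delta_1+\delta_2]$ occurs. Indeed, (4) gives $\delta_1+\delta_2<\alpha_3+\alpha_4$ and $\delta_3+\delta_4<\alpha_1+\alpha_2$, while (2) gives $\delta_3^2-\delta_4^2=(\alpha_4-\alpha_3)(\alpha_1+\alpha_2)$. Hence

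$$|\alpha_3-\alpha_4|\le|\delta_3-\delta_4|\le t<\alpha_3+\alpha_4,$$

so the required triangles exist.

The last inequality forces $\sigma\ne\tau$. So $c$ is invertible, and hence so are $1-a^*a$ and $bb^*=1-aa^*$. The only possible unitary completion is $d=-(c^*)^{-1}a^*b$. It works, because

$$d^*d=b^*a(1-a^*a)^{-1}a^*b=b^*\big((1-aa^*)^{-1}-1\big)b=1-b^*b.$$

As all rows and columns are unit vectors, there is a real number $\kappa$ with

$$|U_{33}|^2=\delta_3^2-\kappa,\qquad|U_{44}|^2=\delta_4^2-\kappa,\qquad|U_{34}|^2=|U_{43}|^2=\alpha_3\alpha_4+\kappa .$$

Thus **$U$ solves (8) exactly when $\kappa=0$**. A triangle with given base and sides is unique up to reflection, so $(\sigma',\tau')$ is $(\sigma,\tau)$ or $(\bar\sigma,\bar\tau)$. We evaluate $\kappa$ in both cases.

*Step 3: the case $(\sigma',\tau')=(\sigma,\tau)$.* Write $U_{43}=s_{34}\omega$. Orthogonality of column 3 to columns 1 and 2 reads

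$$\bar x_1+\alpha_2\sigma+U_{33}+\alpha_4\omega=0,\qquad\alpha_1+\bar x_2\sigma+\bar\sigma U_{33}+\alpha_4\bar\tau\omega=0 .$$

Eliminate $U_{33}$ and use $\alpha_4\bar\tau=-t-\alpha_3\bar\sigma$. With $z_1=\lambda/2-\alpha_1+\sigma x_1$ and $z_2=\lambda/2-\alpha_2+\sigma\bar x_2$, the result is

$$|\omega|=\frac{|\alpha_1-\alpha_2-\bar\sigma\bar x_1+\sigma\bar x_2|}{|\alpha_3+\alpha_4+\sigma t|}=\frac{|z_2-\bar z_1|}{|z_2+z_1|}.$$

Both $z_i$ have positive real part by (4). So $|\omega|<1$, that is,

$$\kappa<0.\tag{9}$$

*Step 4: the case $(\sigma',\tau')=(\bar\sigma,\bar\tau)$.* Write $x_i=\varepsilon_i+\mathrm ih$ with $\varepsilon_1+\varepsilon_2=t$. Then $a=a_0+\mathrm ih$ with $a_0$ real symmetric of trace $t$. Now $c=b^*$, so $d=-b^{-1}a_0b+\mathrm ih$.

The matrix $b^{-1}a_0b=b^*(1-h^2-a_0^2)^{-1}a_0b$ is Hermitian of trace $t$. Its diagonal entries $\varepsilon_3,\varepsilon_4$ are therefore real with sum $t$, and

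$$\delta_i^2=\varepsilon_i^2+h^2\quad(i=1,2),\qquad\delta_i^2=\varepsilon_i^2+h^2+\kappa\quad(i=3,4).$$

Substitute these into Heron's polynomial

$$\Phi_{ij}(t)=\big((\delta_i+\delta_j)^2-t^2\big)\big(t^2-(\delta_i-\delta_j)^2\big)=2t^2(\delta_i^2+\delta_j^2)-t^4-(\delta_i^2-\delta_j^2)^2 .$$

We get $\Phi_{12}(t)=4t^2h^2$ and $\Phi_{34}(t)=4t^2(h^2+\kappa)$. Hence

$$4t^2\kappa=\Phi_{34}(t)-\Phi_{12}(t).\tag{10}$$

*Step 5: conclusion.* If all $\delta_i$ are equal, then (P) and (P′) hold, and (10) gives a solution for $n=1$ with any admissible $t$. Assume from now on that $\delta_1>\delta_2$.

Suppose (P) and (P′) hold. The right side of (10) is nonnegative at $t=\delta_1-\delta_2$ and nonpositive at $t=\delta_3+\delta_4$. A zero between them gives a solution for $n=1$. Any solution for $n=1$ gives one for every $n$, by tensoring with $1_n$.

Suppose (P′) fails. Then $|\delta_3-\delta_4|<\delta_1-\delta_2$, since equality would force $\{\delta_3,\delta_4\}=\{\delta_1,\delta_2\}$. For admissible $t$, both factors of $\Phi_{34}(t)$ exceed the corresponding nonnegative factors of $\Phi_{12}(t)$. So $\kappa>0$ in Step 4, while $\kappa<0$ in Step 3.

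Every solution for $n=1$ can be put in the form of Step 2. First rescale rows and columns to make the off-diagonal entries of the first row and column positive. Then multiply row 1 by a phase, and columns 2, 3, 4 by its inverse, to make $t\ge0$. Finally $t\ge\delta_1-\delta_2>0$. Hence there is no solution for $n=1$.

For $n=2$, fix an admissible $t$ and use the quaternions

$$(\sigma',\tau')=(g\sigma g^{-1},g\tau g^{-1}),\qquad g=\cos\phi+\mathrm j\sin\phi .$$

The completion in Step 2 works unchanged. As $\phi$ runs from $0$ to $\pi/2$, we pass continuously from Step 3 to Step 4, so $\kappa$ vanishes somewhere. A quaternion of absolute value $r$ is a complex $2\times2$ matrix of modulus $r$. This solves (8) for $n=2$. ∎

## 5. The table: proof of part 3

The 3-stars and 4-stars with $\lambda\le2$ are

$$S(1,1,k),\quad S(1,2,k)\ (k\le5),\quad S(2,2,2),\quad S(1,3,3),\quad S(1,1,1,1).$$

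All are in the table, and we have constructed their squares. Assume $\lambda>2$, so that $\delta_1\ge\delta_2\ge\cdots$ by (3).

If $d_2=0$, then (P) holds and (P′) means $d_3=d_4$. Assume $d_2\ge1$. Put $\rho_d=r_{k_1+d}$ and $x=\rho_1$. By (2) and (3),

$$x<\rho_2<\dots<\theta<1,\qquad\frac1{\rho_{d+1}}=\lambda-\rho_d,\qquad\frac1x=\sum_{i\ge2}\rho_{d_i},\qquad\frac{\delta_i}{\delta_1}=x\rho_2\cdots\rho_{d_i}.$$

Thus (P) says

$$\sum_{i\ge2}\psi(d_i)\ge0,\qquad\text{where }\psi(d)=\rho_2\cdots\rho_d-\rho_d .$$

Here $\psi(1)=1-x>0=\psi(2)>\psi(3)>\cdots$. So (P) holds if all offsets are at most 2. If $d_2\ge2$, it holds only when all offsets equal 2, and then (P′) holds too. It remains to treat $d_2=1$.

**Three rays, offsets $(1,d)$ with $d\ge3$.** Here $\rho_d=(1-x^2)/x$, so (P) reads

$$(1+x)\rho_2\cdots\rho_{d-1}\ge1 .$$

For $d=3$ this holds, since $(1+x)\rho_2>(\rho_3+x)x=1$.

For $d\ge4$ it would imply $(1+x)\rho_2\rho_3\ge1$. As $1/(\rho_2\rho_3)=\lambda(\lambda-x)-1$, this says $(\lambda+1)x\ge\lambda^2-2$. It also gives $\rho_3\ge(\lambda-x)/(1+x)$, whence

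$$\frac{x}{1-x^2}=\frac1{\rho_d}\le\frac1{\rho_4}=\lambda-\rho_3\le\frac{(\lambda+1)x}{1+x}.$$

So $(\lambda+1)x\le\lambda$. Then $\lambda^2-2\le\lambda$, contradicting $\lambda>2$.

**Four rays with $d_2=1$.** Since $1/x\ge3x$, we have $x\le1/\sqrt3$. The graph contains $S(1,2,2,2)$, so $\lambda^2\ge\|\Delta^21_o\|^2/\|\Delta1_o\|^2\ge19/4$. Hence $\lambda>13/6$ and $\theta<2/3$. Write $d=d_4$ and $t=\rho_d<2/3$.

*Case $d_3\ge3$.* Since $1+2x<13/6<\lambda$, we have $(1+x)\rho_2<1$. So (P) fails, because

$$(\delta_3+\delta_4)/\delta_1\le x\rho_2(\rho_{d_3}+\rho_{d_4})=\rho_2(1-x^2)<1-x .$$

*Case $d_3=2$.* Condition (P′) holds, since $(\delta_2+\delta_3)/\delta_1=x(1+\rho_2)<5/(3\sqrt3)<1$. Condition (P) reads $1-x+\psi(d)\ge0$.

The identities $\lambda\rho_2=1+x\rho_2$ and $\lambda\rho_4=1+\rho_3\rho_4$ give $\lambda\psi(4)=x\rho_2\rho_3\rho_4-1$. So for $d\le4$,

$$1-x+\psi(d)\ge1-x-\tfrac6{13}(1-x^4)\ge1-\tfrac1{\sqrt3}-\tfrac{16}{39}>0,$$

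as the middle expression decreases on $[0,1/\sqrt3]$.

For $d\ge5$ we have $\psi(d)\le t^4-t$. Also $1/x\le x+2t$ gives $x+t\ge\sqrt{1+t^2}$. This exceeds $1+t^4$, because $2t^2+t^6<1$. So (P) fails.

*Case $d_3=1$.* Here $1/x-2x=t<2/3$, so $1/x<1.8$. Thus $2x>1$ and (P) holds. Condition (P′) reads

$$1/x+\rho_2\cdots\rho_d\ge2 .$$

- For $d\le3$, the left side is at least $1/x+x^2\ge\sqrt3+\frac13>2$.
- For $d\ge5$, it is less than $1.8+(2/3)^4<2$.
- For $d=4$ and $k_1\ge2$, the graph contains $S(2,2,2,2)$, of norm $\sqrt5$. Then $t<\theta<0.62$ and $1/x<1.76$. The left side is less than $1.76+0.62^3<2$.

Only $S(1,2,2,5)$ remains. There

$$\delta_1^{-1}=\lambda,\qquad\delta_2^{-1}=\delta_3^{-1}=\lambda^2-1,\qquad\delta_4^{-1}=\lambda(\lambda^2-1)(\lambda^2-3).$$

The equation $\lambda=r_1+2r_2+r_5$ reduces to $\lambda^2(\lambda^2-4)^2=4$, so $\lambda^3-4\lambda-2=0$. Hence

$$(\delta_1+\delta_4-2\delta_2)/\delta_4=(\lambda-2)(\lambda^3-4\lambda-2)=0,$$

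and (P′) holds. ∎

## 6. General graphs and kites: proof of part 4

### The shape of the graph

Let $4<\lambda^2<5$, and let $\Gamma$ admit $(\mathrm I_n)$. A multiple edge would give a row of $\Delta$ of squared norm at least 5, unless $\Gamma$ is a lone double edge, of norm 2. So there are no multiple edges.

Let $zx$ be an edge on no 4-cycle, with $\mu_x\le\mu_z$. Lemma 4(a) gives $Q(z,x)\ge0$, which means $\mu_x\le\theta\mu_z$. The other neighbours of $x$ have total weight $\lambda\mu_x-\mu_z\le\theta\mu_x$, and each has weight at least $\mu_x/\lambda>\theta\mu_x/2$. So there is at most one, and its weight is at most $\theta\mu_x$. By induction, *the edge $zx$ begins a pendant path attached at $z$.*

Suppose $\Gamma$ has no 4-cycle. Applying this at a vertex of maximal weight shows that $\Gamma$ is a star. It has three or four rays, since $4<\lambda^2<5$. With three rays, orthogonality of the first two rows in (8) would give $\alpha_3\le\delta_1+\delta_2$, contrary to (4). So $\Gamma$ is a 4-star.

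Suppose $\Gamma$ has a 4-cycle, with adjacency matrix $\Delta_0$. The entries of $\lambda(\lambda^2-4)(\lambda-\Delta_0)^{-1}$ at distances $0,1,2$ are $\lambda^2-2,\ \lambda,\ 2$. Assume that two edges leave the cycle, at possibly equal vertices $x,y$ with $\mu_x\le\mu_y$. On the cycle we then have $(\lambda-\Delta_0)\mu\ge(\mu_x1_x+\mu_y1_y)/\lambda$. Applying the inverse gives

$$\lambda^2(\lambda^2-4)\mu_x\ge(\lambda^2-2)\mu_x+2\mu_y\ge\lambda^2\mu_x,$$

which contradicts $\lambda^2<5$. So exactly one edge leaves the cycle. It lies on no 4-cycle and therefore begins a pendant path. Thus $\Gamma$ is a kite.

### Connections on a kite

Call the cycle $z,+,w,-$, with the tail attached at $z$ and starting at the vertex $t$. Normalize $\mu_+=\mu_-=1$. Then

$$\mu_w=2/\lambda<1,\qquad\mu_z+\mu_w=\lambda,\qquad\mu_t=\lambda^2-4=\mu_z^2-\mu_w^2,\qquad\mu_w^2-\mu_t=Q(z,t)>0 .$$

For $x,y\in\{+,-\}$ write

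$$T^{xy}=\begin{pmatrix}W_{xy}&X_{xy}\\Y_{xy}&Z_{xy}\end{pmatrix},$$

with rows and columns ordered $z,w$. By (U), (R) and Lemma 4(a), a connection satisfies three conditions.

1. Each $T^{xy}$ is unitary.
2. The matrices $X=(X_{xy})$ and $Y=(Y_{xy})$ have modulus $\sqrt{\mu_z\mu_w}$, and $Z=(Z_{xy})$ has modulus $\mu_w$.
3. The matrix $W=(W_{xy})$ is the upper left corner of a $3\times3$ block matrix of modulus $\mu_z$, namely $(T^{zz})^*$. The off-diagonal blocks in the last row and column have modulus $\sqrt{\mu_t}$.

Conversely, such data extend along the tail as in Lemma 4(b).

*There is no solution for $n=1$.* Since $|Z_{xy}|\le\mu_w<1$, we have $Y_{xy}\ne0$. So $W_{xy}=-X_{xy}\bar Z_{xy}/\bar Y_{xy}$. The rows of $X$ are orthogonal, so $X_{+y}\bar X_{-y}$ changes sign with $y$. The same holds for $Y$ and $Z$, and hence for $W$. Thus the rows of $W$ are orthogonal. But by condition 3 their inner product has absolute value $\mu_t>0$.

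*There is a solution for $n=2$.* Put $c=\mu_w/\sqrt2$ and $s=\sqrt{\mu_z\mu_w/2}$, so that $c^2+s^2=1$. Since $\mu_t<2c^2$, we can choose $|\zeta|=1$ with $c^2|1-\zeta|=\mu_t$. Let

$$(h_{xy})=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad u_+=v_+=1_2,\qquad u_-=\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad v_-=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$

and set

$$T^{xy}=h_{xy}\begin{pmatrix}c\,u_xv_y^*u_x^*v_y&s\,u_x\\ s\,v_y&-c\,u_xv_y\end{pmatrix}.$$

Conditions 1 and 2 are immediate. All blocks of $W$ are diagonal, and

$$W=W_0\oplus\overline{W_0},\qquad W_0=c\begin{pmatrix}1&1\\1&-\zeta\end{pmatrix}.$$

The squared singular values of $W_0$ are $\mu_w^2\pm\mu_t$, and the larger equals $\mu_z^2$. Dilating the smaller one to a plane rotation makes $W_0$ the corner of a $3\times3$ matrix $V$ of modulus $\mu_z$. The rows and columns of $W_0$ have norm $\mu_w$, so the four off-diagonal border entries of $V$ have modulus $\sqrt{\mu_t}$. Then $V\oplus\overline V$ gives condition 3. This completes the proof of the theorem. ∎

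### Proof of the corollary

We use the following result of Wenzl [W, Theorems 1.5 and 1.6]; see also [BC, §2]. Take a symmetric (nondegenerate) commuting square with connected Bratteli diagrams and the Markov trace, in which $A\subset C$ has matrix $G$. Iterating the basic construction horizontally gives hyperfinite $\mathrm{II}_1$ factors $\mathcal N\subset\mathcal M$ of index $\|G\|^2$. Moreover, $\dim(\mathcal N'\cap\mathcal M)$ is at most the square of any row sum of $G$.

Our squares are symmetric because $\Delta F=F\Delta$. The proof of Lemma 1 shows that their diagrams are connected and that their trace is the Markov trace. The definition of a connection does not distinguish the two colour classes, so we may let a leaf label a row of $G$. The subfactor is then irreducible.

Finally, every 4-star with $\lambda>2$ contains $S(1,1,1,2)$, which is in the table and has $\lambda^2=(5+\sqrt{13})/2<9/2$. For a kite, $\lambda^2-4=\mu_t\ge\mu_z/\lambda=1-2/\lambda^2>1/2$. Part 4 now gives the stated minimum. ∎
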